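\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\C}{\mathbb C}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title{An elementary proof of the Rad\'o theorem for CR mappings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A short proof is given of Chirka's Rad\'o theorem for bounded CR mappings of
locally Lipschitz hypersurfaces with the one-sided extension property.
Cauchy integrals in one variable and Runge's theorem take the place of the
theorems of Harvey--Lawson, Bishop and Shcherbina.
\end{abstract}

\maketitle

\section{Introduction}

By Rad\'o's theorem \cite{Ra}, the zero set of a continuous function on a
plane domain is removable: if the function is holomorphic off that set, it is
holomorphic throughout. Rosay and Stout \cite{RS} carried this over to CR
functions on a class of $C^2$ hypersurfaces which includes the strictly
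pseudoconvex ones, and Alexander \cite{Al} replaced the zero set by the
preimage of a closed polar set. Chirka \cite{Ch1} then obtained the following
theorem on mappings. Our purpose is to give it an elementary proof.

\begin{theorem}[Chirka]
Let $\Gamma\subset\C^n$, $n\ge2$, be a locally Lipschitz hypersurface which
has the one-sided extension property everywhere. Let $\Sigma\subset\Gamma$ be
relatively closed, and let $E\subset\C^m$ be closed and complete pluripolar.
Suppose that
\[
f:\Gamma\setminus\Sigma\longrightarrow\C^m\setminus E
\]
is a CR mapping of class $L^\infty$ whose cluster values on $\Sigma$, taken
along Lebesgue points, all lie in $E$. Then $f$ is the restriction of a CR
mapping $\tilde f:\Gamma\to\C^m$ of class $L^\infty$.
\end{theorem}

The \emph{one-sided extension property} at $a\in\Gamma$ means the following.
Each neighbourhood $U$ of $a$ contains a neighbourhood $V$ of $a$ such that
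all bounded CR functions on $\Gamma\cap U$ extend holomorphically to one fixed
component of $V\setminus\Gamma$ having $a$ in its closure. As usual for the
class $L^\infty$, an extension is a holomorphic function, bounded near
$\Gamma$, with the given nontangential boundary values almost everywhere.

We prove the theorem in the form of a removability statement, which is also
due to Chirka.

\begin{theorem}
Under the hypotheses of Theorem 1, every bounded CR function on
$\Gamma\setminus\Sigma$ is the restriction of a CR function on $\Gamma$ with
the same $L^\infty$ norm. If $\Gamma$ is connected and $\Sigma\ne\Gamma$, then
$\Sigma$ has $(2n-1)$-dimensional measure zero, and $U\setminus\Sigma$ is
connected for every connected open set $U\subset\Gamma$.
\end{theorem}

Applied to the components of $f$, this gives Theorem 1. It also shows that one
may take $\tilde f$ equal to any constant on $\Sigma$. In a later paper
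\cite{Ch2} (see also the survey \cite{MP}), Chirka dispensed with the
one-sided extension property. That generalization is not treated here.

Rosay and Stout rely on holomorphic extension from part of a boundary
\cite{Lu}. Chirka deforms $\Gamma$, reduces to $n=2$, and fills the graph of
$f$ with an analytic set by a relative version of the Harvey--Lawson theorem
\cite{HL}. He controls this set by Bishop's removability theorem \cite{Bi} and
by Shcherbina's description of the hull of a graph \cite{Sh}.

None of these steps is needed below. We multiply the given CR function $b$ by
a polynomial $g$ in $f$ which is extremely small near $\Sigma$. An explicit
integral then extends $gb$ to one side of $\Gamma$, up to a small error.
Because $E$ is pluripolar, the error can be made smaller than any prescribed
power of the value of $|g|$ at a fixed point. This permits us to divide the
approximate extension of $gb$ by that of $g$ and pass to the limit.

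Several of the ingredients are borrowed. Damping by high powers goes back to
Carleman and to Goluzin and Krylov \cite{GK}; for CR functions, compare the
use of peak functions in \cite{KR}. Integration of an entire kernel over
slices of $\Gamma$ is the scheme of Baouendi and Tr\`eves \cite{BT}, and we
combine it with the classical representation of a CR function as a jump
\cite{AH}. Lemma 2 begins with the argument of \cite[Lemma 1]{Ch1}, which we
repeat. Banach algebras were applied to Rad\'o's theorem by Glicksberg
\cite{Gl}. What appears to be new is the combination of approximate extension
and division in Sections 4 and 5.

Our terminology is that of \cite{Ch1}. A \emph{locally Lipschitz} hypersurface
is locally the graph of a Lipschitz function. A bounded measurable function
$b$ on an open set $U\subset\Gamma$ is \emph{CR} if
$\int_U b\,\bar\partial\alpha=0$ for all smooth $(n,n-2)$-forms $\alpha$ whose
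support meets $U$ in a compact set. We write $A(U)$ for the space of these
functions and $\|b\|$ for the $L^\infty$ norm. \emph{Complete pluripolarity}
means that $E=\{\varphi=-\infty\}$ with $\varphi$ plurisubharmonic on $\C^m$.
Since $f$ is bounded and almost every point is a Lebesgue point, the
hypothesis on cluster values implies:
\begin{equation}\label{cluster}
\text{for each open $N\supset E$, we have $f\in N$ a.e.\ in some
neighbourhood of $\Sigma$.}
\end{equation}

Besides Runge's theorem, we use three textbook facts.
\begin{enumerate}
\item[(A)] A bounded holomorphic function on a Jordan domain with rectifiable
boundary has nontangential limits almost everywhere. Cauchy's theorem and
formula hold with these limits, and the function is zero if they vanish on a
set of positive length. Harmonic measure and arc length have the same null
sets \cite[Chapters 3 and 10]{Du}.
\item[(B)] (Two-constants theorem.) Given a domain $D\subset\C^n$, a ball
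$\beta\Subset D$ and a compact set $L\subset D$, there is $\theta\in(0,1)$
such that $\sup_L|F|\le(\sup_\beta|F|)^\theta$ for all holomorphic $F$ with
$|F|\le1$ on $D$.
\item[(C)] A plurisubharmonic function on all of complex Euclidean space has
the same maximum on a compact set as on its polynomial hull
\cite[Theorem 4.3.4]{Ho}.
\end{enumerate}

\section{Localization}

Until Section 6 we work near a fixed point of the closure of
$\Gamma\setminus\Sigma$. Choose affine coordinates $(z,w)\in\C^{n-1}\times\C$
centred at this point, and write $w=u+iv$ and $|z|=\max|z_l|$. After shrinking
$\Gamma$ and dilating, we may suppose that $\Gamma$ is a Lipschitz graph
$v=h(z,u)$ over $\{|z|<4,\ |u|<4\}$.

A \emph{box} at $q=(z_q,w_q)\in\Gamma$ is a set
\[
\{|z-z_q|<r,\quad |u-\Re w_q|<r,\quad |v-h(z,u)|<r\}
\]
with $r>0$ small. Its intersection with $\Gamma$ is its \emph{base}, which
cuts it into an upper and a lower \emph{half-box}. The slices
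$z=\mathrm{const}$ of a half-box are domains as in (A). Hence a bounded
holomorphic function on a half-box has vertical limits almost everywhere on
the base, and it is zero if they vanish on a set of positive measure. These
limits form a CR function, by Stokes' formula on vertical translates of the
base.

\begin{lemma}
Let $U\subset\Gamma$ be open. Then $A(U)$ is a Banach algebra. Every
sufficiently small box at a point of $U$ has a half $W$ to which each
$b\in A(U)$ has a unique bounded holomorphic extension. This extension, again
denoted by $b$, satisfies $|b|\le\|b\|$ on $W$.
\end{lemma}

\begin{proof}
The one-sided extension property provides $W$. A product of two elements of
$A(U)$ is locally the boundary value of the product of their extensions, so it
is CR. Clearly $A(U)$ is closed in $L^\infty$. For $p\in W$ the map
$b\mapsto b(p)$ is a character of this Banach algebra, and so has norm one.
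\end{proof}

Let $K$ be the part of $\Gamma$ over $\{|z|\le\frac12,\ |u|\le\frac12\}$.
Lemma 1, applied to polynomials on the relative interior of $K$, shows that
the polynomial hull of $K$ contains a half-box at $0$. Replacing $w$ by $-w$
if necessary, we assume that it is an upper one. Then $(0,i\varepsilon)$ is an
interior point of the hull for some $\varepsilon>0$. Thus
\begin{equation}\label{hull}
\text{the polynomial hull of $K'=K-(0,i\varepsilon)$ contains a box $V$ at
$0$.}
\end{equation}
Note that $K'$ lies strictly below $\Gamma$, and that $|z|,|u|\le\frac12$ on
its hull.

For each $q\in(V\cap\Gamma)\setminus\Sigma$, choose a box $V_q\subset V$ at
$q$ whose closure misses $\Sigma$, with a half $W_q$ as in Lemma 1 for
$U=\Gamma\setminus\Sigma$. Let $V^+$ be the upper half of $V$, and put
\[
\Omega=V^+\cup\bigcup\{V_q:\ W_q\text{ is the lower half of }V_q\}.
\]
This is a connected open subset of $V$ which contains every $W_q$. We shall
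extend each $b\in A(\Gamma\setminus\Sigma)$ holomorphically to $\Omega$.

Let $B\subset\C^m$ be a closed polydisc, centred at $0$, which contains the
values of $f$. By Lemma 1 it also contains the values of the extensions of
$f$. Fix one of the points $q$ and call it $q_0$. The extension of $f$ cannot
map all of $W_{q_0}$ into the closed set $E$, because its boundary values lie
outside $E$. So we can fix
\[
p_0\in W_{q_0}\quad\text{with}\quad y_0=f(p_0)\in B\setminus E.
\]

\section{Damping factors and kernels}

The pluripolarity of $E$ supplies the following polynomials.

\begin{lemma}
Let $y_0\in B\setminus E$, $M>1$ and $\varepsilon>0$. There are a polynomial
$P$ on $\C^m$ and an integer $\nu\ge1$ such that
\[
|P|<1\ \text{on }B,\qquad |P|<M^{-\nu}\ \text{on }E\cap B,\qquad
|P(y_0)|\ge e^{-\varepsilon\nu}.
\]
\end{lemma}

\begin{proof}
We may assume that $\varphi\le0$ on $B$. For small $s>0$, the plurisubharmonic
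function $s\varphi(y)+\log|\xi|$ is positive at $(y_0,e^{\varepsilon/2})$ and
nonpositive on the compact set
\[
X=\bigl(B\times\{|\xi|\le1\}\bigr)\cup
\bigl((E\cap B)\times\{|\xi|\le M\}\bigr).
\]
By (C), that point is outside the polynomial hull of $X$. A high power of a
separating polynomial gives a polynomial $S=\sum P_\nu(y)\xi^\nu$ with $|S|<1$
on $X$ and
\[
|S(y_0,e^{\varepsilon/2})|>\sum_{\nu\ge0}e^{-\varepsilon\nu/2}.
\]
By Cauchy's inequalities, every $P_\nu$ satisfies the first two estimates. By
the last display, some $P_\nu$ satisfies the third. For this one $\nu\ne0$,
since $|P_0(y_0)|<1$.
\end{proof}

Exhaust the slit plane $\C\setminus i[0,\infty)$ by compact sets $\Lambda_j$,
each contained in the interior of the next. Let $\Sigma_0$ be the compact part
of $\Sigma$ over $\{|z|\le3,\ |u|\le3\}$. For each $j$ we make four choices,
and their order matters.

\emph{First}, Runge's theorem gives a polynomial $r$ such that
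$Q(\lambda)=1-\lambda r(\lambda)$ satisfies $|Q|\le1/e$ on $\Lambda_j$. There
is $M>1$ such that, for all $d\ge1$, the polynomial
\[
(1-Q^d)/\lambda=r\,(1+Q+\dots+Q^{d-1})
\]
is bounded by $M^d$ on $\{|\lambda|\le j\}$.

\emph{Second}, take $P$ and $\nu$ from Lemma 2, with $3M$ in place of $M$ and
$\varepsilon=1/j$.

\emph{Third}, by \eqref{cluster} we have $|P(f)|<(3M)^{-\nu}$ a.e.\ near
$\Sigma_0$. Choose a smooth function $\chi_j:\C^n\to[0,1]$ which vanishes near
$\Sigma_0$ and equals $1$ outside a small neighbourhood of $\Sigma_0$. We take
this neighbourhood within distance $1/j$ of $\Sigma_0$, and so small that the
estimate for $P(f)$ holds in it.

\emph{Last}, let $d_j\ge j$ be a multiple of $\nu$ so large that
$3^{-d_j}\max|\nabla\chi_j|\le e^{-d_j}$. Put
\[
\delta_j=e^{-d_j},\qquad g_j=P(f)^{d_j/\nu},\qquad
k_j^\pm(\lambda)=\frac{1-Q(\pm\lambda)^{d_j}}{\lambda}.
\]

Then $g_j\in A(\Gamma\setminus\Sigma)$, the $k_j^\pm$ are polynomials, and
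\begin{gather}
|k_j^\pm(\lambda)-1/\lambda|\le\delta_j/|\lambda|
\quad\text{for }\lambda\in\pm\Lambda_j,\label{kernel}\\
|g_j|\,|\nabla\chi_j|\,\max_{|\lambda|\le j}|k_j^\pm(\lambda)|\le\delta_j
\quad\text{a.e.\ on }\Gamma\setminus\Sigma,\label{damp}\\
\|g_j\|\le1,\qquad |g_j(p_0)|\ge\delta_j^{1/j}.\label{large}
\end{gather}

\section{Approximate extension}

In this section $b$ ranges over the unit ball of $A(\Gamma\setminus\Sigma)$.
We write $X_j=O(a_j)$ on an open set if, on each compact subset,
$|X_j|\le Ca_j$ almost everywhere for $j\ge j_0$. Here $C$ and $j_0$ may
depend on the compact subset, but not on $b$.

\begin{lemma}
There are linear maps $T_j$ from $A(\Gamma\setminus\Sigma)$ to the holomorphic
functions on $V$ such that
\begin{enumerate}
\item[(i)] $T_jb=O(1)$ on $\Omega$;
\item[(ii)] $T_jb=g_jb+O(\delta_j)$ on every $W_q$;
\item[(iii)] $T_jb=O(\delta_j)$ on every box in $V$ whose base lies in
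$\Sigma$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $|z|<2$ let $\Gamma_z$ be the curve $\tau=t+ih(z,t)$, $-3\le t\le3$. Fix a
smooth function $\eta(t)$, supported in $(-3,3)$ and equal to $1$ on $[-2,2]$.
Define
\[
I_j^\pm(z,w)=\frac1{2\pi i}\int_{\Gamma_z}
\eta(t)\,(\chi_jg_jb)(z,\tau)\,k_j^\pm(\tau-w)\,d\tau ,
\]
the integrand being zero on $\Sigma$. These are polynomials in $w$ whose
coefficients are bounded measurable functions of $z$. We study them on
$Z=\{|z|<2,\ |u|<1\}$.

If $(z,w)$ is above $\Gamma$, then $\tau-w\notin i[0,\infty)$. If it is below,
then $\tau-w\notin-i[0,\infty)$. So \eqref{kernel} gives, within $Z$,
\begin{equation}\label{sides}
I_j^+=O(1)\ \text{above }\Gamma,\qquad I_j^-=O(1)\ \text{below }\Gamma.
\end{equation}

\emph{Dependence on $z$.} In the coordinates $(z,t)$ on $\Gamma$, consider the
vector fields
\[
L_l=\frac{\partial}{\partial\bar z_l}
-\frac{\tau_{\bar z_l}}{\tau_t}\frac{\partial}{\partial t},
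\qquad l=1,\dots,n-1.
\]
Their coefficients are bounded, since $\tau_t=1+ih_t$, and $L_l\tau=0$. Let
$\rho$ be a smooth function on $\C^n$ whose support meets $\Gamma$ in a
compact subset of $\Gamma\setminus\Sigma$. The CR condition for $g_jb$, tested
on $\rho\,dz_1\wedge\dots\wedge dz_{n-1}\wedge dw\wedge
\bigwedge_{k\ne l}d\bar z_k$, reads
\[
\int_{\C^{n-1}}\Bigl(\int g_jb\,L_l\rho\;\tau_t\,dt\Bigr)\,
d\mathrm{vol}(z)=0.
\]
Fix $w$, and take for $\rho$ the product of $\eta\chi_jk_j^\pm(\tau-w)$ and a
test function on $\{|z|<2\}$. We obtain, in the sense of distributions,
\[
\frac{\partial I_j^\pm}{\partial\bar z_l}=\frac1{2\pi i}\int_{\Gamma_z}
(\eta\,L_l\chi_j+\chi_j\,L_l\eta)\,g_jb\;k_j^\pm(\tau-w)\,d\tau .
\]
By \eqref{damp}, the term with $L_l\chi_j$ is $O(\delta_j)$ on $Z$. In the
term with $L_l\eta$ we have $|\Re(\tau-w)|\ge1$, so both kernels equal
$1/(\tau-w)+O(\delta_j)$ there. Hence
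\begin{equation}\label{dbar}
\bar\partial_zI_j^-=O(1),\qquad
\bar\partial_z(I_j^+-I_j^-)=O(\delta_j)\qquad\text{on }Z.
\end{equation}

\emph{Definition of $T_j$.} Let $\sigma$ be a test function on the disc
$\{|\zeta|<2\}$ which equals $1$ for $|\zeta|\le1$. For bounded $\psi(z)$ put
\[
\Pi_l\psi(z)=\frac1\pi\int_{\C}
\psi(z_1,\dots,\zeta,\dots,z_{n-1})\,
\frac{\sigma_{\bar\zeta}(\zeta)}{z_l-\zeta}\,d\mathrm{vol}(\zeta),
\qquad \Pi=\Pi_1\cdots\Pi_{n-1},
\]
with $\zeta$ in the $l$th place. Each $\Pi_l$ is bounded on $L^\infty$, and
$\Pi\psi$ is holomorphic for $|z|<1$. For $|z_l|<1$, the Cauchy--Green formula
expresses $\psi-\Pi_l\psi$ as the convolution of
$\sigma\,\partial\psi/\partial\bar z_l$ with $1/\pi z_l$ in the variable
$z_l$. Since $1-\Pi=\sum_l\Pi_1\cdots\Pi_{l-1}(1-\Pi_l)$, it follows that
\begin{equation}\label{proj}
|\psi-\Pi\psi|\le
C\,\|\bar\partial\psi\|_{L^\infty((\operatorname{supp}\sigma)^{n-1})}
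\quad\text{a.e.\ on }\{|z|<1\}.
\end{equation}
Set $T_jb=\Pi(I_j^+-I_j^-)$. This function is holomorphic on
$\{|z|<1\}\times\C$, and by \eqref{dbar} and \eqref{proj},
\begin{equation}\label{T}
T_jb=I_j^+-I_j^-+O(\delta_j)\quad\text{on }V.
\end{equation}

\emph{Use of the hull.} Likewise $\Pi I_j^-=I_j^-+O(1)$ on $Z\cap\{|z|<1\}$.
By \eqref{sides}, therefore, $\Pi I_j^-=O(1)$ near $K'$. Being holomorphic on
$\{|z|<1\}\times\C$, the function $\Pi I_j^-$ is a locally uniform limit of
polynomials there. By \eqref{hull} it is thus $O(1)$ on $V$. Consequently
\begin{equation}\label{minus}
I_j^-=O(1)\quad\text{on all of }V.
\end{equation}

\emph{Moving the contour.} Fix $q$. For large $j$ we have $\eta\chi_j=1$ on
the base of $V_q$, and $g_jb$ is bounded and holomorphic on $W_q$. Consider a
slice of $W_q$. Let $\Gamma'_z$ be the curve obtained from $\Gamma_z$ by
replacing the base of that slice with its other three sides. The kernels are
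polynomials, so by (A) we may compute $I_j^\pm$ along $\Gamma'_z$ for almost
every such $z$.

Compute $I_j^+$ along the lower of the two curves $\Gamma_z,\Gamma'_z$, and
$I_j^-$ along the upper one. For $(z,w)\in W_q$, \eqref{kernel} lets us
replace both kernels by $1/(\tau-w)$, with error $O(\delta_j)$. The common
parts of the curves then cancel in $I_j^+-I_j^-$. What remains is the Cauchy
integral of $g_jb$ over the boundary of the slice, which equals $(g_jb)(z,w)$.
With \eqref{T}, this proves (ii).

If $W_q$ is a lower half-box, then $\tau-w\notin i[0,\infty)$ for all
$(z,w)\in V_q$ and $\tau\in\Gamma'_z$. So $I_j^+=O(1)$ on $V_q$. Together with
\eqref{sides}, this gives $I_j^+=O(1)$ on $\Omega$. Now (i) follows from
\eqref{T} and \eqref{minus}.

Finally, let $(z,w)$ range over a compact subset of a box as in (iii).
Wherever the integrand is nonzero, $\tau-w$ stays away from the imaginary
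axis. There $k_j^+-k_j^-=O(\delta_j)$, and (iii) follows from \eqref{T}.
\end{proof}

\section{Division}

We shall recover $b$ from the quotients $T_jb/T_j1$. Put
\[
G_j=T_j1,\qquad s_j=|G_j|^{1/d_j}.
\]
The first point is that the denominators are seldom small:
\begin{equation}\label{s}
s_j\to1\ \text{in }L^1_{\rm loc}(\Omega),\qquad
\nabla s_j\to0\ \text{in }L^2_{\rm loc}(\Omega).
\end{equation}
Here $\nabla s_j$ is the pointwise gradient, taken to be $0$ where $G_j=0$.

Indeed, $s_j$ is subharmonic, and $s_j\le1+o(1)$ locally uniformly by (i). By
(ii) and \eqref{large}, $|G_j(p_0)|\ge\delta_j^{1/j}-C\delta_j$, so
$s_j(p_0)\to1$. The mean value inequality now gives $s_j\to1$ in $L^1$ on each
ball $\beta\Subset\Omega$ centred at $p_0$. Means over concentric balls
increase with the radius. So the convergence passes to any ball
$\beta'\Subset\Omega$ centred in $\beta$, and along chains of balls to all of
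$\Omega$. Next, $\Delta(s_j^2)$ is a positive measure. Off the zeros of $G_j$
it equals $4|\nabla s_j|^2$, because $\log s_j$ is harmonic there. For a test
function $\psi\ge0$ on $\Omega$ we get
\[
4\int\psi\,|\nabla s_j|^2\le\int s_j^2\,\Delta\psi
\longrightarrow\int\Delta\psi=0 .
\]
This proves \eqref{s}.

\begin{lemma}
For each $b\in A(\Gamma\setminus\Sigma)$ there is a holomorphic function $F$
on $\Omega$ such that $|F|\le\|b\|$ and $F=b$ on every $W_q$.
\end{lemma}

\begin{proof}
Such an $F$ is determined by its values near $p_0$. By scaling and exhaustion,
it therefore suffices to take $\|b\|<1$ and a domain $\Omega'\Subset\Omega$
containing $p_0$, and to find a holomorphic $F$ on $\Omega'$ with $|F|\le1$
and $F=b$ on every $W_q\cap\Omega'$.

The functions $(1-cb)^{-1}$, $|c|\le1$, form a bounded subset of the Banach
algebra $A(\Gamma\setminus\Sigma)$. Put
\[
H_j=T_jb,\qquad R_{j,c}=T_j\bigl((1-cb)^{-1}\bigr).
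\]
The holomorphic function $(G_j-cH_j)R_{j,c}-G_j^2$ is $O(1)$ on $\Omega$ by
(i), and $O(\delta_j)$ on $W_{q_0}$ by (ii), uniformly in $c$. Apply (B) on a
domain $D$ with $\Omega'\Subset D\Subset\Omega$, and decrease the exponent to
absorb the constants. We find $\theta\in(0,1)$ such that, for large $j$ and
all $|c|\le1$,
\[
|(G_j-cH_j)R_{j,c}-G_j^2|\le\delta_j^{2\theta}\quad\text{on }\Omega'.
\]
At a point of $\Omega'$ where $|G_j|>\delta_j^\theta$, it follows that
$G_j-cH_j\ne0$ for all $|c|\le1$. In other words,
\begin{equation}\label{quot}
|H_j|<|G_j|\quad\text{on }\Omega'\cap\{s_j>e^{-\theta}\}.
\end{equation}

Choose a smooth function $\gamma:\mathbb R\to[0,1]$ with $\gamma(1)=1$ and
$\gamma=0$ on $(-\infty,e^{-\theta}]$. The functions
\[
F_j=\gamma(s_j)\,H_j/G_j,
\]
taken to be $0$ where $G_j=0$, are smooth on $\Omega'$. By \eqref{quot},
$|F_j|\le1$ and $|\bar\partial F_j|\le C|\nabla s_j|$. A subsequence converges
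weak-$*$ in $L^\infty(\Omega')$ to some $F$ with $|F|\le1$. By \eqref{s},
$\bar\partial F=0$, so $F$ is holomorphic.

On $W_q\cap\Omega'$, (ii) gives $H_j-bG_j=O(\delta_j)$, and hence
$F_j-\gamma(s_j)b=O(\delta_j^{1-\theta})$. Since $\gamma(s_j)\to1$ in
$L^1_{\rm loc}$, we conclude that $F=b$ there.
\end{proof}

\section{Removal of $\Sigma$}

The boundary values of $F|_{V^+}$ form a CR function on $V\cap\Gamma$ of norm
at most $\|b\|$. This function equals $b$ a.e.\ on the base of each $V_q$. If
$W_q$ is an upper half-box, that is immediate. If it is a lower one, it holds
because $F$ is holomorphic on all of $V_q$. Thus $b$ has a CR extension to
$V\cap\Gamma$.

Moreover, $\Sigma$ has no relative interior point in $V$. Otherwise (iii)
would give $\limsup s_j\le1/e$ on an open subset of $V^+$, contrary to
\eqref{s}.

Now return to the whole hypersurface, and let $\Gamma^*$ be the closure of
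$\Gamma\setminus\Sigma$ in $\Gamma$. The preceding applies at every point of
$\Gamma^*$. Hence $\Gamma^*$ is open as well as closed, and
$\Sigma\cap\Gamma^*$ is nowhere dense. By Lemma 1 and boundary uniqueness, a
bounded CR function on an open set $U\subset\Gamma^*$ is then determined by
its restriction to $U\setminus\Sigma$. So the local extensions of $b$ agree on
overlaps. Taking the value $0$ on $\Gamma\setminus\Gamma^*$, we obtain a CR
extension of $b$ to $\Gamma$ with the same norm. This proves the first
assertion of Theorem 2, and with it Theorem 1.

For the remaining assertions let $\Gamma$ be connected and $\Sigma\ne\Gamma$,
so that $\Gamma^*=\Gamma$. What we have proved applies to each open
$U\subset\Gamma$. It shows that restriction
\begin{equation}\label{iso}
A(U)\longrightarrow A(U\setminus\Sigma)
\end{equation}
is an isometric isomorphism of algebras. By Lemma 1, an idempotent of $A(U)$
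is locally constant. If $U$ is connected, the only idempotents of
$A(U\setminus\Sigma)$ are therefore $0$ and $1$, and so $U\setminus\Sigma$ is
connected.

Next let $y_0\in B\setminus E$ be arbitrary, and take $P$ and $\nu$ from Lemma
2 with $M=e$ and $\varepsilon=\frac12$. By \eqref{cluster} and \eqref{iso},
\[
|P(\tilde f)|\le e^{-\nu}<|P(y_0)|
\]
a.e.\ in a neighbourhood of $\Sigma$. So $y_0$ is not in the essential range
of $\tilde f|_\Sigma$. Hence $\tilde f\in E$ a.e.\ on $\Sigma$.

Extend $\tilde f$ to a half-box $W$ at any point of $\Gamma$. The
plurisubharmonic function $\varphi\circ\tilde f$ is bounded above on $W$. It
is not identically $-\infty$, because $E$ is closed and the base meets
$\Gamma\setminus\Sigma$. Almost every slice of $W$ therefore contains a point
$p$ with
\[
-\infty<\varphi(\tilde f(p))\le\int\varphi(\tilde f)\,d\omega_p ,
\]
where $\omega_p$ is harmonic measure on the boundary of the slice. The second
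inequality follows from subharmonicity, the upper semicontinuity of $\varphi$
and Fatou's lemma. The integrand is $-\infty$ a.e.\ on $\Sigma$. By (A),
$\Sigma$ meets the base of almost every slice in a set of length zero.
Fubini's theorem shows that $\Sigma$ has measure zero, and Theorem 2 is
proved. \qed

\end{document}
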